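\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Kf}{\mathcal K_{\mathrm{fin}}}
\newcommand{\Law}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Light-tailed marks determine mass partitions]
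{Marks with arbitrarily light tails determine random mass partitions,
and bounded marks do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A real mark $X$ is called determining if the law of every random mass
partition $P$ can be recovered from the law of $\sum_jP_jX_j$, where the
$X_j$ are iid copies of $X$ independent of $P$.  Lenzi constructed determining
marks with finitely many moments and excluded marks with finitely many values.
We show that the exact threshold is boundedness.  There are explicit symmetric
integer-valued determining marks whose tails decay faster than any prescribed
rate.  Every probability measure with unbounded support is equivalent to a
determining law, and determining laws are generic in the sense of Baire.
In the other direction, no bounded mark is determining, and neither is any
finite family of bounded marks.  This holds even if the partitions have no
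dust and are confined to an arbitrarily small open set.  Thus a closed subset
of the line is the support of a determining mark if and only if it is
unbounded.  We also obtain a determining compound Poisson mark with all
exponential moments, and a bounded mark that identifies every law on dust-free
partitions with finitely many blocks.  The positive results carry over to the
recovery of a $\Xi$-coalescent from one marked sum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Mass partitions are the points of the Kingman simplex
\[
 \K=\Bigl\{p=(p_1,p_2,\ldots):p_1\ge p_2\ge\cdots\ge0,\quad
 |p|:=\sum_{j\ge1}p_j\le1\Bigr\},
\]
which is compact under coordinatewise convergence.  The deficit $1-|p|$ is
the dust, and $p$ is \emph{proper} if $|p|=1$.  For iid copies $(X_j)$ of an
integrable real random variable $X$, the \emph{mark}, and for
$\mu\in\cP(\K)$, put
\begin{equation}\label{eq:TX}
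 M_X(p)=\sum_{j\ge1}p_jX_j+(1-|p|)\,\E X,
 \qquad
 T_X(\mu)=\int_\K\Law(M_X(p))\,\mu(\dd p).
\end{equation}
Following Lenzi~\cite{Lenzi}, we say that $X$, or its law, is
\emph{determining} if $T_X$ is injective on $\cP(\K)$.  The marks in that
paper are centered, so that the dust term in \eqref{eq:TX} is absent.  With
this term, $X$ is determining exactly when $X-\E X$ is.

Pitman~\cite[Corollary~9]{Pitman} showed that the law of a proper random
partition is encoded by its marked-sum laws as $X$ runs through all finitely
supported marks.  Bj\"ornberg et~al.~\cite[Section~1.3]{BMMU} asked whether
this condition on the marks can be weakened, and recorded an example of
Holroyd in which all Bernoulli marks together fail
\cite[Section~4.3]{BMMU}.  Lenzi proved that a single mark can suffice.  He
found a determining convolution of stable laws in $L^{3/2}$ and, for each
finite $r$, a determining symmetric compound Poisson mark in $L^r$
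\cite[Theorems~1.1 and~1.2]{Lenzi}.  He also proved that a finitely supported
mark is never determining \cite[Proposition~1.4]{Lenzi}.

Both of Lenzi's constructions read the partition from fractional powers in
the expansion of the characteristic function at the origin.  They therefore
need a mark with an infinite moment.  To our knowledge, it has been open
whether a determining mark can have moments of all orders, can have
exponential moments, or can be bounded.  Our first result shows that no rate
of tail decay is an obstacle.

\begin{theorem}[Determining marks with arbitrarily light tails]
\label{thm:lacunary}
Let $x_n=2^{n!}$, and let $(b_n)_{n\ge1}$ be positive numbers with sum one
such that $b_n\le e^{-x_n}b_{n-1}$ for $n\ge2$.  If
\[
 \Pp(X=x_n)=\Pp(X=-x_n)=b_n/2,\qquad n\ge1,
\]
then $X$ is determining, and $T_X:\cP(\K)\to\cP(\R)$ is an affine
homeomorphism onto its image for weak convergence.  In particular, for every
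function $\Psi:[0,\infty)\to[0,\infty)$ there is a symmetric integer-valued
determining mark with $\E\Psi(|X|)<\infty$.
\end{theorem}

The proof uses rare large marks.  A test function that vanishes on the bulk
of the distribution detects, to first order, one block with an exceptional
mark, together with the marked sum of the other blocks.  By combining several
exceptional values, we multiply any observable function of $p$ by a power sum
$\sum_jp_j^k$.  Iteration then reaches every polynomial in the power sums.
The same mechanism works inside any unbounded set.

\begin{theorem}[Prescribed support and genericity]\label{thm:generic}
Let $\lambda$ be a law on $\R$ with finite mean and unbounded support, and
let $c>1$.  Give
\[
 \mathcal D=\{F\in\cP(\R):F\le c\lambda\}
\]
the total-variation metric.  The determining laws in $\mathcal D$ that are
equivalent to $\lambda$ form a dense $G_\delta$ set.  If $\lambda$ is
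symmetric, the same holds within the symmetric members of $\mathcal D$.
\end{theorem}

For example, a determining mark can have a positive density bounded by a
multiple of the Gaussian density.  The hypothesis of unbounded support is
necessary.  The reason is easiest to see for a nonconstant symmetric mark with
$|X|\le1$.  Take $p=(1,0,\ldots)$ and $p'=(1/2,1/2,0,\ldots)$, and let $A$ and
$A'$ be distributed as $|M_X(p)|$ and $|M_X(p')|$.  The random partitions
$A'p$ and $Ap'$ have different laws, but their marked sums have the same law
because multiplication is commutative.  This example uses symmetry and a
random amount of dust.  The next theorem needs neither.  Write
$\K_s=\{p\in\K:|p|=s\}$.

\begin{theorem}[Bounded-mark obstruction]\label{thm:bounded}
Let $X^{(1)},\ldots,X^{(d)}$ be bounded real marks, let $s\in(0,1]$, and let
$U\subset\K_s$ be nonempty and relatively open.  There are mutually singular
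probability measures $H_+$ and $H_-$, both carried by $U$, such that
\[
 T_{X^{(i)}}(H_+)=T_{X^{(i)}}(H_-),\qquad 1\le i\le d.
\]
\end{theorem}

The main step replaces dust by infinitely many small blocks while keeping
the marked-sum laws exactly fixed.  It combines linear relations between
dilated partitions, Nyman's theorem on ideals of $L^1(0,\infty)$, and the near
invariance of a Poisson process under the insertion of a small point.

With $s=1$, Theorem~\ref{thm:bounded} shows that the family of marks in
Pitman's theorem cannot be replaced by finitely many bounded ones.  Since
every law is equivalent to one with finite mean,
Theorems~\ref{thm:generic} and~\ref{thm:bounded} give the following
dichotomy.

\begin{corollary}\label{cor:dichotomy}
A probability measure on $\R$ is equivalent to a determining law if and only
if its support is unbounded.  A closed subset of $\R$ is the support of a
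determining law if and only if it is unbounded.  Both statements remain true
if injectivity is required only on laws of proper partitions.
\end{corollary}

The corollary concerns supports and measure classes.  An individual unbounded
mark may fail to be determining: a Gaussian mark sees only $\sum_jp_j^2$.  We
do not give an intrinsic test for a specified unbounded law.

Two further results come from an approximation lemma for Laplace transforms
of positive measures.  The first shows that partitions with infinitely many
blocks cannot be avoided in Theorem~\ref{thm:bounded}.  Let $\Kf$ be the set
of proper partitions with finitely many positive masses, with no bound on
their number.

\begin{proposition}[Finite proper partitions]\label{prop:finite}
There is a mark $X$ with values in $[0,1]$ for which $T_X$ is injective on
the laws carried by $\Kf$.
\end{proposition}

The second keeps the structure of the marks in \cite[Theorem~1.2]{Lenzi} and
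replaces their finitely many moments by all exponential moments.

\begin{theorem}[Compound Poisson marks]\label{thm:cp}
There is a symmetric compound Poisson determining mark $X$ such that
$\E e^{r|X|}<\infty$ for every $r>0$.
\end{theorem}

These marks can be used to observe a coalescent with simultaneous multiple
collisions \cite{Schweinsberg}.  For a finite measure $\Xi$ on $\K$, let
$P^\Xi(t)$ be the ranked block frequencies at time $t$ of the
$\Xi$-coalescent started from singletons.  By \cite[Theorem~1.3]{Lenzi}, for
each $t>0$ the map $\Xi\mapsto\Law(P^\Xi(t))$ is a homeomorphism onto its
image for weak convergence.  Composing it with $T_X$ gives the next
statement.

\begin{corollary}\label{cor:xi}
Fix $t>0$.  If $X$ is a determining mark from Theorem~\ref{thm:lacunary},
\ref{thm:generic} or~\ref{thm:cp}, then $\Xi\mapsto T_X(\Law(P^\Xi(t)))$ is a
topological embedding of the finite collision measures into $\cP(\R)$.  For
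the bounded mark of Proposition~\ref{prop:finite}, this map is injective on
the measures $\Xi$ whose coalescent almost surely has finitely many blocks at
time $t$.
\end{corollary}

Section~\ref{sec:operator} restates determination as a density property.
Section~\ref{sec:lacunary} proves the multiplication estimate and
Theorem~\ref{thm:lacunary}, and Section~\ref{sec:generic} deduces
Theorem~\ref{thm:generic}.  The obstruction is proved in
Section~\ref{sec:bounded}, and Section~\ref{sec:finite} deals with finite
proper partitions.  The compound Poisson construction is in
Appendix~\ref{app:cp}.

\section{Observable functions on the Kingman simplex}\label{sec:operator}

The facts in this section are versions of
\cite[Lemma~2.1 and Proposition~2.2]{Lenzi} for Lipschitz test functions.  We
include the short proofs.

For a mark $X$ with law $F$, write
\[
 U_g^F(p)=\E g(M_X(p))
\]
whenever the expectation exists.  Extend $T_X$ linearly to finite signed
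measures.  If $(X_j,X_j')$ are iid copies of a pair $(X,X')$, Minkowski's
inequality gives
\begin{equation}\label{eq:coupling}
 \|M_X(p)-M_{X'}(p)\|_r\le\|X-X'\|_r,\qquad r\ge1,\quad p\in\K.
\end{equation}
Hence, with $W_1$ denoting the Wasserstein distance,
\begin{equation}\label{eq:W1}
 \|U_g^F-U_g^{F'}\|_\infty\le\Lip(g)\,W_1(F,F').
\end{equation}
Let $\cH_F$ be the uniform closure of the linear space
$\{U_g^F:g:\R\to\R\text{ Lipschitz}\}$.

\begin{lemma}[Density criterion]\label{lem:criterion}
The space $\cH_F$ is contained in $C(\K)$, and a finite signed measure
$\sigma$ on $\K$ annihilates it if and only if $T_X\sigma=0$.  The law $F$ is
determining if and only if $\cH_F=C(\K)$.  In that case $T_X$ is an affine
homeomorphism of $\cP(\K)$ onto its image.
\end{lemma}

\begin{proof}
Given $\eps>0$, write $X-\E X=Y+Y'$, where both terms are centered, $Y$ is
bounded and $\E|Y'|\le\eps$.  Since $\sum_{j>n}p_j^2\le1/n$,
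\[
 \E\Bigl|\sum_{j>n}p_j(X_j-\E X)\Bigr|\le n^{-1/2}\|Y\|_2+\eps .
\]
Thus $p\mapsto M_X(p)$ is a uniform limit of continuous maps $\K\to L^1$.  It
follows that $\cH_F\subset C(\K)$ and that $T_X$ is weakly continuous.

The statement about annihilators follows from
$\int U_g^F\dd\sigma=\int g\dd(T_X\sigma)$.  If $\sigma\ne0$ and
$T_X\sigma=0$, then $\sigma(\K)=0$, so the normalized Jordan parts of $\sigma$
are mutually singular laws with the same image.  The criterion now follows
from the Hahn--Banach and Riesz theorems, and the last assertion from
compactness of $\cP(\K)$.
\end{proof}

For integers $k\ge2$, let $V_k(p)=\sum_jp_j^k$.  These functions are
continuous and take values in $[0,1]$.  They separate points, being the
moments of the finite measure $\sum_jp_j^2\delta_{p_j}$.  By a
\emph{monomial} we mean a finite product of the $V_k$, including the empty
product.  By the Stone--Weierstrass theorem, the monomials span a dense
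subspace of $C(\K)$.  Finally, $\Kf$ is dense in $\K$: keep the first $n$
masses and split the remainder into many equal parts.

\section{A determining mark from lacunary atoms}\label{sec:lacunary}

We first approximate a polynomial in $(a,t)$ by functions of the linear
forms $a+ty_l$ that vanish on successively larger half-lines.  In the
application, $t$ is the mass of one block and $a$ is the contribution of the
others.  The error must be proportional to $t$, so that it can be summed over
the blocks.

\begin{lemma}[Approximation at separated scales]\label{lem:ridge}
Let $m\ge2$ be an integer and let $K\ge1$.  There is $C=C(m,K)$ with the
following property.  Suppose that $2\le y_1<\cdots<y_m$ and that $R(a,t)$ is
a real polynomial of total degree at most $m$, divisible by $t^2$, whose
coefficients have modulus at most $y_1^K$.  Then there are
$h_2,\ldots,h_m\in C_c^\infty(\R)$ such that
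\[
 h_l=0\ \text{ on }(-\infty,2y_{l-1}],
 \qquad \|h_l'\|_\infty+\|h_l''\|_\infty\le y_m^C,
\]
and, for $|a|\le y_1$ and $0\le t\le1$,
\begin{equation}\label{eq:ridge}
 \Bigl|R(a,t)-\sum_{l=2}^mh_l(a+ty_l)\Bigr|
 \le t\sum_{l=2}^m\frac{y_{l-1}^C}{y_l}.
\end{equation}
\end{lemma}

\begin{proof}
The value of $C$ increases finitely many times below.  Constant factors are
absorbed into it, which is possible because $y_1\ge2$.  Fix a smooth function
$\chi$ equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$.

We construct polynomials $R_2=R,R_3,\ldots,R_{m+1}$ of total degree at most
$m$ such that $R_l$ is divisible by $t^l$ and has coefficients bounded by
$y_{l-1}^C$.  Given $R_l$ with $l\le m$, let $r_l(a)$ be its coefficient of
$t^l$.  Let $A_l(x)$ be the polynomial divisible by $x^l$ with
$A_l^{(l)}=l!\,r_l$.  Its degree is at most $m$.  Define
\[
 \widetilde A_l(x)=A_l(x)\chi(x-2y_{l-1}),
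 \qquad
 h_l(x)=y_l^{-l}\{A_l(x)-\widetilde A_l(x)\}\chi(x-2y_m).
\]
The function $h_l$ is supported in $[2y_{l-1},2y_m+1]$ and satisfies the
stated derivative bound.

Let $|a|\le y_1$ and $0\le t\le1$.  Then $a+ty_l\le2y_m$ and
$\widetilde A_l(a)=A_l(a)$, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
 h_l(a+ty_l)=\sum_{i=1}^my_l^{i-l}t^i\frac{A_l^{(i)}(a)}{i!}
 -y_l^{-l}\{\widetilde A_l(a+ty_l)-\widetilde A_l(a)\}.
\end{equation}
On $[-y_1,\infty)$ the function $\widetilde A_l$ has Lipschitz constant at
most $y_{l-1}^C$.  Since $l\ge2$, the last term of \eqref{eq:taylor} and the
terms with $i<l$ are together bounded by $ty_{l-1}^C/y_l$.  The term with
$i=l$ is $t^lr_l(a)$.  Therefore
\[
 R_{l+1}(a,t)=R_l(a,t)-\sum_{i=l}^my_l^{i-l}t^i\frac{A_l^{(i)}(a)}{i!}
\]
is divisible by $t^{l+1}$, has total degree at most $m$ and coefficients
bounded by $y_l^C$, and satisfies
\[
 |R_l(a,t)-R_{l+1}(a,t)-h_l(a+ty_l)|\le ty_{l-1}^C/y_l .
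\]
The degree bound forces $R_{m+1}=0$.  Summing over $l$ proves
\eqref{eq:ridge}.
\end{proof}

\begin{lemma}[Multiplication by a power sum]\label{lem:multiplication}
Let $q$ be a real polynomial, and let $k\ge2$ and $m\ge k+\deg q$ be
integers, with the convention $\deg0=0$.  There is $C=C(q,k,m)$ with the
following property.  Let
\[
 2\le y_1<\cdots<y_m,\qquad 1=w_1\ge w_2\ge\cdots\ge w_m>0,
 \qquad\theta\in\{\tfrac12,1\}.
\]
Starting from any law $G_1$ on $[-y_1,y_1]$, define
\begin{equation}\label{eq:chain}
 G_l=(1-w_l)G_{l-1}+w_l\{\theta\delta_{y_l}+(1-\theta)\delta_{-y_l}\},
 \qquad 2\le l\le m.
\end{equation}
Then there is a function $g$ with $\Lip(g)\le y_m^C/w_m$ such that
\begin{equation}\label{eq:multiplication}
 \bigl\|U_g^{G_m}-V_kU_q^{G_1}\bigr\|_\infty
 \le\sum_{l=2}^m\frac{y_{l-1}^C}{y_l}
 +y_m^C\max_{2\le l\le m}\frac{w_l}{w_{l-1}}.
\end{equation}
\end{lemma}

\begin{proof}
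Apply Lemma~\ref{lem:ridge}, with $K$ depending only on $q$, to
\[
 R(a,t)=t^k\int q(a+tx)\,G_1(\dd x),
\]
and put $g=\sum_{l=2}^mh_l/(\theta w_l)$.  The Lipschitz bound is immediate.
Both functions on the left of \eqref{eq:multiplication} are continuous, so it
suffices to compare them at a point $p\in\Kf$.  Let $p$ have $n$ positive
masses, put $S_j=\sum_{i\ne j}p_iX_i$, and write $\E_G$ for expectation when
the marks have law $G$.  By the definition of $R$,
\begin{equation}\label{eq:target}
 \sum_{j=1}^n\E_{G_1}R(S_j,p_j)=V_k(p)\,U_q^{G_1}(p).
\end{equation}

Fix $l$, let $\xi=\theta\delta_{y_l}+(1-\theta)\delta_{-y_l}-G_{l-1}$, and
consider the polynomial
\[
 \Phi(w)=\int h_l\Bigl(\sum_{j=1}^np_jx_j\Bigr)
 (G_{l-1}+w\xi)^{\otimes n}(\dd x),\qquad 0\le w\le1.
\]
The integrand vanishes unless some mark equals $y_l$.  Hence
\[
 \Phi(0)=0,\qquad
 \Phi'(0)=\theta\sum_j\E_{G_{l-1}}h_l(S_j+p_jy_l).
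\]
The second derivative is a sum over ordered pairs $i\ne j$ of averages, over
$a$, of
\[
 \iint h_l(a+p_ix+p_jx')\,\xi(\dd x)\,\xi(\dd x').
\]
Since $\xi(\R)=0$, the integrand can be replaced by its mixed second
difference at $a$, which is bounded by $\|h_l''\|_\infty p_ip_j|xx'|$.  Thus
$|\Phi''|\le4y_m^2\|h_l''\|_\infty$, uniformly in $n$.  Evaluating at $w=w_l$
gives
\begin{equation}\label{eq:first-order}
 \Bigl|\frac{U_{h_l}^{G_l}(p)}{\theta w_l}
 -\sum_j\E_{G_{l-1}}h_l(S_j+p_jy_l)\Bigr|\le y_m^Cw_l .
\end{equation}

We now change the two mark laws in \eqref{eq:first-order}, using
$W_1(G_i,G_{i-1})\le2y_iw_i$.  By \eqref{eq:W1}, replacing $G_l$ by $G_m$ in
the first term costs at most $y_m^Cw_{l+1}/w_l$, where $w_{m+1}=0$.  For
$|a|\le y_{l-1}$ we have $h_l'(a)=0$, so on this interval
$a\mapsto h_l(a+p_jy_l)$ has Lipschitz constant at most
$p_jy_l\|h_l''\|_\infty$.  Coupling the marks and summing over $j$ shows that
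replacing $G_{l-1}$ by $G_1$ in the second term costs at most $y_m^Cw_2$.
Because $w_l\le w_2=w_2/w_1$, summation over $l$ yields
\[
 \Bigl|U_g^{G_m}(p)-\sum_j\E_{G_1}\sum_{l=2}^mh_l(S_j+p_jy_l)\Bigr|
 \le y_m^C\max_{2\le l\le m}\frac{w_l}{w_{l-1}}.
\]
Under $G_1$ we have $|S_j|\le y_1$.  The lemma follows from \eqref{eq:ridge},
\eqref{eq:target} and $\sum_jp_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
Let $F$ be the law of $X$, let $F_n$ be its conditional law given
$|X|\le x_n$, and put $\beta_n=b_n/(b_1+\cdots+b_n)$.  For $n\ge2$,
\[
 F_n=(1-\beta_n)F_{n-1}+\frac{\beta_n}2(\delta_{x_n}+\delta_{-x_n}),
 \qquad \beta_n\le e^{-x_n}\beta_{n-1}.
\]
Fix a polynomial $q$ and an integer $k\ge2$, and let $m=k+\deg q$.  Apply
Lemma~\ref{lem:multiplication} with $\theta=1/2$, $y_l=x_{n+l}$,
$G_l=F_{n+l}$, and $w_l=\beta_{n+l}$ for $l\ge2$.  It gives a Lipschitz
function $g_n$ with
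\[
 \bigl\|U_{g_n}^{F_{n+m}}-V_kU_q^{F_{n+1}}\bigr\|_\infty
 \le\sum_{l=2}^m\frac{x_{n+l-1}^C}{x_{n+l}}+x_{n+m}^Ce^{-x_{n+2}},
\]
where $C$ does not depend on $n$.  The right-hand side tends to zero, because
$x_j=x_{j-1}^{\,j}$ and $(n+m)!=o(x_{n+2})$.  By \eqref{eq:W1},
\[
 \bigl\|U_{g_n}^F-U_{g_n}^{F_{n+m}}\bigr\|_\infty
 \le\frac{x_{n+m}^C}{\beta_{n+m}}\sum_{j>n+m}2x_j\beta_j
 \le2\sum_{j>n+m}x_j^{C+1}e^{-x_j}\longrightarrow0.
\]
Next, $\E e^{|X|/2}<\infty$.  Resampling $X$ from $F_n$ on the event
$\{|X|>x_n\}$ produces a variable with law $F_n$ that converges to $X$ in
every $L^r$, $r<\infty$.  By \eqref{eq:coupling}, $U_q^{F_n}\to U_q^F$
uniformly.  We conclude that
\begin{equation}\label{eq:module}
 V_kU_q^F\in\cH_F\qquad\text{for every polynomial $q$ and every }k\ge2.
\end{equation}

Suppose that $T_X\sigma=0$.  By \eqref{eq:module} and
Lemma~\ref{lem:criterion}, all moments of the signed measure $T_X(V_k\sigma)$
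vanish.  Jensen's inequality gives $\E e^{|M_X(p)|/2}\le\E e^{|X|/2}$ for all
$p$, so the Fourier transform of this measure is holomorphic in a strip.
Hence $T_X(V_k\sigma)=0$.  Repeating the argument gives $T_X(f\sigma)=0$ for
every monomial $f$.  Taking total masses, we get $\int f\dd\sigma=0$, and
therefore $\sigma=0$.  The embedding property follows from
Lemma~\ref{lem:criterion}.

For the last assertion, start from $b_1=1$, choose positive numbers
\[
 b_n\le\min\Bigl\{e^{-x_n}b_{n-1},\frac{2^{-n}}{1+\Psi(x_n)}\Bigr\},
 \qquad n\ge2,
\]
and normalize the sequence.
\end{proof}

\section{Determining marks with prescribed support}\label{sec:generic}

For $f\in C(\K)$ and $\delta>0$, let $\cO(f,\delta)$ be the set of laws $F$
with finite mean such that $\dist(f,\cH_F)<\delta$.  By \eqref{eq:W1}, this
set is open for $W_1$.  By Lemma~\ref{lem:criterion}, the set of determining
laws is
\begin{equation}\label{eq:Gdelta}
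 \bigcap_{f\text{ monomial}}\ \bigcap_{n\ge1}\cO(f,1/n).
\end{equation}
Here and in the later constructions we use Baire's theorem in the way that is
customary for universal objects; see \cite{GrosseErdmann}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
After a reflection, the support of $\lambda$ is unbounded above.  For the
first assertion take $\theta=1$.  For the second, take $\theta=1/2$ and
replace $\mathcal D$ by its symmetric members.  In both cases $\mathcal D$ is
complete.  Its members are uniformly integrable, so convergence in
$\mathcal D$ implies convergence in $W_1$.  Compactly supported laws are dense
in $\mathcal D$.  Indeed, mixing $F$ with a small multiple of $\lambda$ gives
a law bounded by $c'\lambda$ with $c'<c$, and this law can be conditioned on
a long symmetric interval.

We show by induction on the number of factors of a monomial $f$ that
$\cO(f,\delta)\cap\mathcal D$ is dense in $\mathcal D$.  For $f=1$ it is all
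of $\mathcal D$.  Assume the claim for $f$, let $k\ge2$, and let
$\mathcal U\subset\mathcal D$ be open and nonempty.  Choose a compactly
supported $G_1\in\mathcal U\cap\cO(f,\delta)$, carried by $[-y_1,y_1]$ with
$y_1\ge2$.  All marked sums under $G_1$ lie in this interval.  The Weierstrass
theorem therefore gives a polynomial $q$ with
$\|f-U_q^{G_1}\|_\infty<\delta$.  Fix $\delta'>0$ such that
\[
 \|V_kf-V_kU_q^{G_1}\|_\infty+3\delta'<\delta .
\]

Let $m=k+\deg q$, and let $C$ be as in Lemma~\ref{lem:multiplication}.  Make
the following choices in order.  First choose $y_2<\cdots<y_m$ in the support
of $\lambda$, with $y_2>y_1$ and $\sum_ly_{l-1}^C/y_l<\delta'$.  Then choose
$\gamma\in(0,1)$ with $\gamma y_m^C<\delta'$.  Finally choose $\eta>0$ such
that $m\eta y_m^C\gamma^{-m}<\delta'$ and the intervals
$I_l=(y_l-\eta,y_l+\eta)$, $2\le l\le m$, are disjoint subsets of
$(y_1,\infty)$.

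For $\eps\in(0,1)$, put $w_l=\eps\gamma^l$ for $l\ge2$, and let $G_m$ and $g$
be given by Lemma~\ref{lem:multiplication}.  Form $G^\eps$ from $G_m$ by
replacing each of the point masses $\delta_{\pm y_l}$ added in
\eqref{eq:chain} by $\lambda(\,\cdot\mid\pm I_l)$.  Then
$W_1(G^\eps,G_m)\le m\eps\eta$ and $\Lip(g)\le y_m^C/(\eps\gamma^m)$.  By
\eqref{eq:W1} and \eqref{eq:multiplication},
\[
 \|U_g^{G^\eps}-V_kU_q^{G_1}\|_\infty<3\delta'.
\]
Thus $G^\eps\in\cO(V_kf,\delta)$ for every $\eps$.  The intervals do not
depend on $\eps$ and have positive $\lambda$-measure.  Hence
$G^\eps\in\mathcal D$ for small $\eps$, and $G^\eps\to G_1$ in total variation
as $\eps\downarrow0$.  So $\cO(V_kf,\delta)$ meets $\mathcal U$, which
completes the induction.

For each $n$, the set of $F\in\mathcal D$ with
$\lambda(\mathrm dF/\mathrm d\lambda=0)<1/n$ is open, by Fatou's lemma along
almost everywhere convergent subsequences of densities.  Mixing with $\lambda$
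shows that it is dense.  The intersection of these sets consists of the laws
in $\mathcal D$ equivalent to $\lambda$.  Baire's theorem and
\eqref{eq:Gdelta} finish the proof.
\end{proof}

\section{An obstruction for bounded marks}\label{sec:bounded}

We now prove Theorem~\ref{thm:bounded}.  Let $\mathcal S$ be the set of all
summable nonincreasing nonnegative sequences.  For $p,p'\in\mathcal S$, let
$p\sqcup p'$ be the ranked union of their masses.  We shall use that
\begin{equation}\label{eq:small-union}
 0\le(p\sqcup p')_j-p_j\le p_1',\qquad j\ge1.
\end{equation}
For finite signed measures on $\mathcal S$, write $\rho\sqcup\rho'$ for the
image of $\rho\otimes\rho'$ under this operation.  For a centered mark, $M_X$
and $T_X$ make sense on $\mathcal S$, and
\begin{equation}\label{eq:homomorphism}
 T_X(\rho\sqcup\rho')=T_X\rho*T_X\rho'.
\end{equation}
Throughout the section, $T=(T_{X^{(1)}},\ldots,T_{X^{(d)}})$, and $u_N$ is
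the partition with $N$ masses equal to $1/N$.

\subsection{Reductions}

An affine change of a mark applies the same affine map to its marked sums.
Constant marks may be discarded, and further marks may be added.  We can
therefore assume that $d\ge1$ and that each mark is centered, nonconstant and
bounded by one.  It suffices to prove the following statement.

\begin{proposition}\label{prop:kernel}
For every $s\in(0,1]$ there is a nonzero finite signed measure $\sigma$
carried by $\K_s$ with $T\sigma=0$.
\end{proposition}

Indeed, let $U\subset\K_s$ be as in Theorem~\ref{thm:bounded}, and fix
$p\in U$.  By \eqref{eq:small-union}, for small $s'>0$ the Borel injection
$p'\mapsto((1-s'/s)p)\sqcup p'$ maps $\K_{s'}$ into $U$.  Apply the
proposition on $\K_{s'}$.  The image of $\sigma$ is nonzero, is carried by
$U$, and lies in the kernel of $T$ by \eqref{eq:homomorphism}.  Its total mass
is zero, and its normalized Jordan parts are the required laws $H_\pm$.

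We may also smooth the marks.  Let $p^\circ_j=6/(\pi j)^2$, and for each mark
$X$ put $X^\circ=M_X(p^\circ)$.  This variable is again centered, nonconstant
and bounded by one.  If $p\otimes p^\circ$ denotes the ranked list of the
products $p_ip_j^\circ$, then $M_{X^\circ}(p)$ has the law of
$M_X(p\otimes p^\circ)$.  The map $p\mapsto p\otimes p^\circ$ preserves total
mass.  It multiplies each monomial $f$ by the positive constant $f(p^\circ)$,
so it sends nonzero signed measures to nonzero signed measures.  Hence
Proposition~\ref{prop:kernel} for the marks $X^\circ$ implies it for the
original marks.

The characteristic function of $X$ satisfies $|\phi_X(v)|\le e^{-cv^2}$ on
some interval $[-v_0,v_0]$, with $c>0$.  Therefore, for some $c'>0$,
\[
 |\phi_{X^\circ}(v)|
 \le\exp\Bigl\{-cv^2\sum_{j:\,|v|p_j^\circ\le v_0}(p_j^\circ)^2\Bigr\}
 \le\exp\bigl\{-c'\min(v^2,|v|^{1/2})\bigr\}.
\]
By Fourier inversion, $M_{X^\circ}(u_N)$ has a density bounded by
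$N\int|\phi_{X^\circ}|^N\le C\sqrt N$.  Its variance is at most $1/N$.  We
rename the smoothed marks, and assume from now on that each mark $X$
satisfies
\begin{equation}\label{eq:two-sided}
 \E|M_X(u_N)|^\gamma\le C_\gamma N^{-\gamma/2},
 \qquad -1<\gamma<1,\quad N\ge1.
\end{equation}
For $\gamma<0$, this follows from the density bound by splitting the
expectation at $|M_X(u_N)|=N^{-1/2}$.

\subsection{Linear relations between dilated partitions}

Let $\star$ denote multiplicative convolution of complex measures on $(0,1]$,
and write
\[
 \widehat D(z)=\int t^z\,D(\dd t),\qquad
 \|D\|_{(\gamma)}=\int t^\gamma\,|D|(\dd t).
\]
Each of these norms is submultiplicative.  We identify a function $a$ in the
algebra $\mathcal A=L^1((0,1],\mathrm dt/t)$ with the measure $a(t)\dd t/t$,
so the norm of $\mathcal A$ is $\|\cdot\|_{(0)}$.  For $p\in\K$ put
\[
 [a,p]=\int_0^1\delta_{tp}\,a(t)\frac{\dd t}t .
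\]
Let $v_N$ be the column of $2d$ measures obtained by restricting the laws of
$\pm M_{X^{(i)}}(u_N)$ to $(0,1]$.  These laws have no atom at zero.  Thus
$a\star v_N$ lists the restrictions of $T[a,u_N]$ to the two half-lines, and
determines $T[a,u_N]$.

Call a sequence $(a_N)$ in $\mathcal A$ \emph{shrinking} if
\[
 \sup_N\bigl(\|a_N\|_{(0)}+\|a_N\|_\infty\bigr)<\infty,
 \qquad
 \int_\tau^1|a_N(t)|\frac{\dd t}t\longrightarrow0\quad(0<\tau<1).
\]
The next lemma exchanges many blocks of substantial total mass for a bounded
number of blocks of small total mass.

\begin{lemma}[Exchange relations]\label{lem:exchange}
There is a nonnegative $b\in\mathcal A$ with $\widehat b(0)=1$ and the
following property.  For every $\eps>0$ there are a real $h\in\mathcal A$ with
$\widehat h(0)=1$ and $\|h-b\|_{(0)}<\eps$, an integer $J$, and real shrinking
sequences $(a_{N,j})_{N\ge1}$, $1\le j\le J$, such that the measures
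\begin{equation}\label{eq:zeta}
 \zeta_{N,\eta}=[h,\eta u_N]-\sum_{j=1}^J[a_{N,j},\eta u_j],
 \qquad N\ge1,\quad0<\eta\le1,
\end{equation}
satisfy $T\zeta_{N,\eta}=0$.  In particular, $\sum_j\widehat a_{N,j}(0)=1$.
\end{lemma}

We use the following theorem of Nyman~\cite{Nyman}; see also
\cite{BorichevHedenmalm}.  Let $\mathcal I$ be a closed ideal of the
convolution algebra $L^1(0,\infty)$.  Suppose that the Laplace transforms of
its members have no common zero in $\{\Re z\ge0\}$, and that there is no
$x>0$ such that all its members vanish almost everywhere on $(0,x)$.  Then
$\mathcal I=L^1(0,\infty)$.  The substitution $t=e^{-x}$ identifies this
algebra with $\mathcal A$.

\begin{proof}
Let $\mathcal J$ be the set of $h\in\mathcal A$ for which there are $J$ and
shrinking sequences $(a_{N,j})$ with
\begin{equation}\label{eq:relation}
 h\star v_N=\sum_{j=1}^Ja_{N,j}\star v_j,\qquad N\ge1.
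\end{equation}
Shrinking sequences are stable under linear combinations and under
convolution with a fixed member of $\mathcal A$.  Hence $\mathcal J$ is an
ideal.  It is closed under taking real parts.  We claim that for every $z_0$
with $\Re z_0\ge0$, some $h\in\mathcal J$ has $\widehat h(z_0)\ne0$.

By \eqref{eq:two-sided}, the entries of the matrix
$(\widehat v_1,\widehat v_2,\ldots)$ are holomorphic on $\{\Re z>-1\}$.  Let
$r\in\{1,\ldots,2d\}$ be its rank over the field of meromorphic functions.
Among its nonzero $r\times r$ minors, choose one whose order of vanishing
$m\ge0$ at $z_0$ is least.  Write it as $\widehat D$, where $D$ is the
corresponding determinant in the convolution algebra, and let
$j_1,\ldots,j_r$ be its columns.  Let $D_{N,i}$ be the determinant obtained
when column $j_i$ is replaced by column $N$.  The chosen columns are a basis
of the column space.  Cramer's rule and uniqueness of the Mellin transform
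therefore give, in all $2d$ rows,
\begin{equation}\label{eq:cramer}
 D\star v_N=\sum_{i=1}^rD_{N,i}\star v_{j_i}.
\end{equation}
Each $\widehat D_{N,i}$ vanishes to order at least $m$ at $z_0$.  Expanding
along the new column and using \eqref{eq:two-sided} gives
\begin{equation}\label{eq:minor-bound}
 \|D_{N,i}\|_{(\gamma)}\le C'_\gamma N^{-\gamma/2},\qquad -1<\gamma<1.
\end{equation}

We next divide out the common zero.  Let $B$ be a measure with
$\|B\|_{(\gamma)}<\infty$ for all $\gamma>-1$ and $\widehat B(z_0)=0$.  Define
a function on $(0,1]$ by
\[
 \Delta B(t)=t^{-z_0}\int_{(0,t]}x^{z_0}B(\dd x)
 =-t^{-z_0}\int_{(t,1]}x^{z_0}B(\dd x).
\]
Apply Fubini's theorem to the first expression when $\gamma<\Re z_0$, and to
the second when $\gamma>\Re z_0$.  This gives
\begin{equation}\label{eq:division}
 \|\Delta B\|_{(\gamma)}\le\frac{\|B\|_{(\gamma)}}{|\gamma-\Re z_0|},
 \qquad
 \widehat{\Delta B}(z)=\frac{\widehat B(z)}{z_0-z}.
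\end{equation}
The norms decrease in $\gamma$, so they are again finite for all $\gamma>-1$.
We can thus apply $\Delta$ to $D$ and $D_{N,i}$ a total of $m$ times.  With
$\kappa(t)=t$, put
\[
 h=\kappa\star\Delta^mD,\qquad a_{N,j_i}=\kappa\star\Delta^mD_{N,i},
\]
and let $a_{N,j}=0$ for the other indices $j$.  By \eqref{eq:cramer} and
\eqref{eq:division}, the relation \eqref{eq:relation} holds.  Since
$\widehat\kappa(z)=1/(z+1)$, we have $\widehat h(z_0)\ne0$.

Choose $\gamma\in(0,1)$ different from $\Re z_0$.  By \eqref{eq:minor-bound}
and \eqref{eq:division},
\[
 \|\Delta^mD_{N,i}\|_{(\pm\gamma)}=O(N^{\mp\gamma/2}).
\]
The Cauchy--Schwarz inequality gives $\|\Delta^mD_{N,i}\|_{(0)}=O(1)$.  This
bounds both $\|a_{N,j_i}\|_{(0)}$ and $\|a_{N,j_i}\|_\infty$.  Moreover,
$\|a_{N,j_i}\|_{(\gamma)}\to0$.  The sequences are therefore shrinking, and
the claim is proved.

Let $t_0\in(0,1]$ be the least number such that all members of the closure
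$\overline{\mathcal J}$ vanish almost everywhere on $(t_0,1]$.  The functions
$t\mapsto h(t_0t)$, $h\in\overline{\mathcal J}$, form a closed ideal to which
Nyman's theorem applies.  Hence $\overline{\mathcal J}$ contains every member
of $\mathcal A$ supported in $(0,t_0]$, and in particular
$b(t)=(t/t_0)\1_{(0,t_0]}(t)$.  Approximating $b$ from $\mathcal J$, taking
real parts and normalizing gives the required $h$ and $a_{N,j}$.  The relation
\eqref{eq:relation} says that $T\zeta_{N,1}=0$, and dilation gives the same
for every $\eta$.  The last assertion follows by taking total masses.
\end{proof}

\subsection{Absorption of small blocks}

Let $\omega$ be a Poisson process on $\N\times(0,1]$ with intensity
$2^{-j}t^{-3/2}\dd t$ on $\{j\}\times(0,1]$.  Let $\Sigma(\omega)$ be the
ranked union of the partitions $tu_j$ over $(j,t)\in\omega$.  Its expected
total mass is finite, so its law $\mathsf P$ is carried by $\mathcal S$.
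Furthermore,
\begin{equation}\label{eq:small-ball}
 \mathsf P(|p|\le\tau)>0,\qquad\tau>0.
\end{equation}
Indeed, with positive probability there is no point with $t>\tau'$, while the
points with $t\le\tau'$ are independent of this event and have expected total
mass $2\sqrt{\tau'}$.

Let $\cN$ be the class of finite signed measures $\rho$ on $\mathcal S$ such
that $\rho\ll\pi\sqcup\mathsf P$ for some probability measure $\pi$ on
$\mathcal S$.  It is a linear space.  It is stable under restriction to Borel
sets, under series that converge absolutely in total variation, and under
$\rho\mapsto\rho\sqcup\rho'$ for every finite signed measure $\rho'$.

\begin{lemma}[Absorption]\label{lem:absorption}
If $\rho\in\cN$, $(a_N)$ is real and shrinking, $j\ge1$ and $0<\eta\le1$,
then
\[
 \bigl\|\rho\sqcup[a_N,\eta u_j]-\widehat a_N(0)\rho\bigr\|_{\TV}
 \longrightarrow0.
\]
\end{lemma}

\begin{proof}
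Replacing $a_N(t)$ by $a_N(t/\eta)\1_{(0,\eta]}(t)$, we may take $\eta=1$.
The measure $\rho$ is the image of $G(p,\omega)\,\pi(\dd p)\,\Pp(\dd\omega)$
under $(p,\omega)\mapsto p\sqcup\Sigma(\omega)$, for some integrable $G$.  The
expression in the lemma is linear in $\rho$, with operator norm bounded
uniformly in $N$.  By martingale convergence, we may therefore assume that $G$
depends on $\omega$ only through its points with $t>\tau$, for some $\tau>0$.
At a cost that tends to zero, we may also assume that $a_N$ vanishes on
$(\tau,1]$.

Put
\[
 Z_N(\omega)=\sum_{t:\,(j,t)\in\omega}2^jt^{1/2}a_N(t).
\]
For a Poisson process of intensity $\Lambda$, the Mecke equation
\cite[Theorem~4.1]{LastPenrose} states that
$\E\sum_{x\in\omega}\varphi(x,\omega)
=\int\E\varphi(x,\omega+\delta_x)\,\Lambda(\dd x)$.
Inserting a point with $t\le\tau$ leaves $G$ unchanged.  It follows that
$\rho\sqcup[a_N,u_j]$ is the image of $GZ_N\,\pi\otimes\Pp$ under the same map
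as above.  The variable $Z_N$ is independent of $G$, has mean
$\widehat a_N(0)$, and has variance
\[
 2^j\int_0^1t^{1/2}a_N(t)^2\frac{\dd t}t .
\]
This tends to zero because $(a_N)$ is shrinking.  The norm in the lemma is at
most $\|G\|_{L^1}(\operatorname{Var}Z_N)^{1/2}$.
\end{proof}

\subsection{Replacing the missing mass by blocks}

Fix $s\in(0,1]$, and let $\cN_s$ consist of the members of $\cN$ carried by
$\K_{\le s}=\{p\in\K:|p|\le s\}$.  With $b$ from Lemma~\ref{lem:exchange}, put
$c_0=\widehat b(1)/2\in(0,1)$.

\begin{lemma}[One filling step]\label{lem:filling}
Let $\rho\in\cN_s$ and $\eps>0$.  There are a Markov kernel $B$ on
$\K_{\le s}$ and a signed measure $e$ on $\K_{\le s}$ such that
\[
 \rho B+e\in\cN_s,\qquad T(\rho B+e)=T\rho,\qquad\|e\|_{\TV}\le\eps.
\]
The kernel acts by adjoining finitely many masses, each at most $\eps$, and
\begin{equation}\label{eq:contraction}
 \int(s-|p'|)\,B(p,\dd p')\le(1-c_0)(s-|p|),\qquad p\in\K_{\le s}.
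\end{equation}
\end{lemma}

\begin{proof}
Take $h$, $J$ and $a_{N,j}$ from Lemma~\ref{lem:exchange}, with
$\|h-b\|_{(0)}\|\rho\|_{\TV}\le\eps/2$.  For $l\ge1$, let $\eta_l=2^{-l}$, let
$E_l=\{p:\eta_l<s-|p|\le2\eta_l\}$, and let $\rho_l$ be the restriction of
$\rho$ to $E_l$.  Since $\sum_j\widehat a_{N,j}(0)=1$,
Lemma~\ref{lem:absorption} provides $N_l\ge1/\eps$ such that
\[
 e_l'=\rho_l-\sum_{j=1}^J\rho_l\sqcup[a_{N_l,j},\eta_lu_j]
\]
has norm at most $2^{-l-1}\eps$.  Define
\[
 \rho'=\rho+\sum_{l\ge1}\rho_l\sqcup\zeta_{N_l,\eta_l}.
\]
The measures \eqref{eq:zeta} have uniformly bounded norms, and
$\zeta_{N,\eta}$ is carried by $\{|p|\le\eta\}$.  Hence the series converges
absolutely and $\rho'\in\cN_s$.  By \eqref{eq:homomorphism}, $T\rho'=T\rho$.

Set $B(p,\cdot)=\delta_p\sqcup[b,\eta_lu_{N_l}]$ for $p\in E_l$, and
$B(p,\cdot)=\delta_p$ for $p\in\K_s$.  Then
\[
 e:=\rho'-\rho B
 =\sum_{l\ge1}\bigl(\rho_l\sqcup[h-b,\eta_lu_{N_l}]+e_l'\bigr)
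\]
has norm at most $\eps$.  From $p\in E_l$, the kernel adjoins masses of size
at most $1/N_l$.  Their expected sum is $\eta_l\widehat b(1)\ge c_0(s-|p|)$,
which is \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Take one family of relations from Lemma~\ref{lem:exchange}, and put
$\zeta=\zeta_{N,s/2}$ with $N>J$.  This measure gives mass one to the
partitions with exactly $N$ positive masses, so it is nonzero.  Choose
$f\in C(\K)$ with $\int f\dd\zeta\ne0$.  By \eqref{eq:small-ball}, we can
define
\[
 \sigma_0=\zeta\sqcup\mathsf P(\,\cdot\mid|p|\le\tau),\qquad0<\tau\le s/2.
\]
Then $\sigma_0\in\cN_s$ and $T\sigma_0=0$.  By \eqref{eq:small-union} and
uniform continuity of $f$, we can fix $\tau$ so that $\int f\dd\sigma_0\ne0$.

Let $\eps>0$.  Applying Lemma~\ref{lem:filling} with $2^{-n-1}\eps$ at step
$n\ge0$, we obtain
\[
 \sigma_{n+1}=\sigma_nB_n+e_n\in\cN_s,\qquad T\sigma_n=0,
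 \qquad\sum_{n\ge0}\|e_n\|_{\TV}\le\eps.
\]
Start a Markov chain from $p\in\K_{\le s}$ and run it with the kernels
$B_n,B_{n+1},\ldots$.  It only adjoins masses, so by \eqref{eq:small-union} it
converges in $\K$ to the ranked union of $p$ and all the adjoined masses.  By
\eqref{eq:contraction}, this union almost surely has total mass $s$.  Denote
its law by $L_n(p,\cdot)$, and put
\[
 \sigma=\sigma_0L_0+\sum_{n\ge0}e_nL_{n+1}.
\]
This is a finite signed measure carried by $\K_s$.  Since
\[
 \sigma_n=\sigma_0B_0\cdots B_{n-1}+\sum_{i<n}e_iB_{i+1}\cdots B_{n-1},
\]
dominated convergence gives $\int\varphi\dd\sigma_n\to\int\varphi\dd\sigma$
for every $\varphi\in C(\K)$.  By Lemma~\ref{lem:criterion}, $T\sigma=0$.

Every adjoined mass is at most $\eps$.  By \eqref{eq:small-union},
\[
 \Bigl|\int f\dd\sigma-\int f\dd\sigma_0\Bigr|
 \le\|\sigma_0\|_{\TV}\sup_{\|p-p'\|_\infty\le\eps}|f(p)-f(p')|
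 +\eps\|f\|_\infty .
\]
For small $\eps$ it follows that $\int f\dd\sigma\ne0$.  This proves the
proposition, and with it Theorem~\ref{thm:bounded}.
\end{proof}

\section{The subclass of finite proper partitions}\label{sec:finite}

Away from the real axis, positivity of a measure places little restriction on
its Laplace transform.  Nussbaum and Walsh~\cite{NussbaumWalsh} studied the
corresponding phenomenon for polynomials with nonnegative coefficients.  The
version we need follows from the classical duality argument with Cauchy
transforms, together with Landau's theorem: the Laplace transform of a
nonnegative function is singular at its abscissa of convergence, when that
abscissa is finite \cite[Chapter~II, Section~5]{Widder}.

\begin{lemma}[Approximation by positive Laplace transforms]\label{lem:laplace}
Let $R\ge0$, and let $\Gamma$ be a finite union of segments $[0,z_l]$ with
$\Re z_l>0$ and $\Im z_l>0$.  Suppose that $H:\Gamma\to\mathbb C$ is
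continuous and vanishes where $\Re z\le R$.  For every $\eps>0$ there is a
finitely supported nonnegative measure $\nu$ on $(0,\infty)$ such that
\[
 \int e^{Rx}\,\nu(\dd x)\le\eps,\qquad
 \sup_{z\in\Gamma}\Bigl|\int e^{zx}\,\nu(\dd x)-H(z)\Bigr|\le\eps.
\]
\end{lemma}

\begin{proof}
The transforms of the measures satisfying the first inequality form a convex
subset of $C(\Gamma;\mathbb C)$ that contains zero.  Suppose that $H$ is not
in its closure.  Then there is a complex measure $\vartheta$ on $\Gamma$ such
that $\Re\int H\dd\vartheta>1$, while $\Re\int G\dd\vartheta\le1$ for all $G$
in this set.  Taking $\nu=\eps e^{-Rx}\delta_x$ shows that
\[
 u(x)=\eps^{-1}e^{Rx}-\Re\int e^{zx}\,\vartheta(\dd z)\ge0,\qquad x>0.
\]
For large $\Re w$,
\begin{equation}\label{eq:landau}
 \int_0^\infty e^{-wx}u(x)\dd x
 =\frac1{\eps(w-R)}-\frac12\int\frac{\vartheta(\dd z)}{w-z}
 -\frac12\int\frac{\overline\vartheta(\dd z)}{w-\overline z}.
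\end{equation}
Let $\Gamma^*$ be the union of $\Gamma$ and its complex conjugate.  For each
$R'\ge R$, the right-hand side is holomorphic on the connected set
$\{\Re w>R'\}\setminus\Gamma^*$.  In particular, it is holomorphic near every
real point greater than $R$.  By Landau's theorem, the abscissa of convergence
of the left-hand side is at most $R$.  Hence \eqref{eq:landau} holds on
$\{\Re w>R\}\setminus\Gamma^*$.

Since $\Gamma$ has zero area, the Cauchy transform
$\int(w-z)^{-1}\vartheta(\dd z)$ agrees almost everywhere on the quadrant
$\{\Re w>R,\ \Im w>0\}$ with a holomorphic function.  Its distributional
$\overline\partial$-derivative is $\pi\vartheta$, so $\vartheta$ vanishes on
this quadrant.  Therefore $\int H\dd\vartheta=0$, a contradiction.
\end{proof}

Let $\mathcal G$ be the set of continuous piecewise linear real functions on
$[0,1]$ that vanish near zero and whose graphs have rational vertices.  It is
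a countable vector space over $\mathbb Q$ and is uniformly dense in
$C_0((0,1])$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Give $\cP([0,1])$ the weak topology.  For $h\in\mathcal G$ with $|h|\le1/2$
and for $n\ge1$, let $\mathcal U_{h,n}$ be the set of laws $F$ for which there
are $c\in\R$ and $z\in\mathbb C$ such that $G(t)=\int e^{zt(x-c)}F(\dd x)$
satisfies
\begin{equation}\label{eq:finite-conditions}
 \sup_{1/n\le t\le1}|G(t)-h(t)|<\frac1n,\qquad
 \sup_{0<t\le1}\frac{|G(t)|-1}t<1.
\end{equation}
For fixed $c$ and $z$, the map $F\mapsto G$ is continuous into $C^1[0,1]$,
and $G(0)=1$.  Thus $\mathcal U_{h,n}$ is open.

To prove density, it suffices to approximate a law $F_0$ carried by
$[0,1-2\gamma]$ for some $\gamma>0$.  Let $0<\eps<1/(4n)$.
Lemma~\ref{lem:laplace}, with $R=0$ and $\Gamma=[0,1+i]$, gives a measure
$\nu$ of mass $\eps'\le\eps$ such that $I(t)=\int e^{(1+i)ty}\nu(\dd y)$
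satisfies $|I-h|\le\eps$ on $[0,1]$.  In particular,
\[
 |I(t)|\le\min\{3/4,\ \eps'+C_\nu t\}.
\]
Put $c=1-\gamma$ and $z=(1+i)L$.  Let $F$ be the sum of $(1-\eps')F_0$ and the
image of $\nu$ under $y\mapsto c+y/L$.  For large $L$, this is a law on
$[0,1]$ with $\|F-F_0\|_{\TV}\le2\eps$, and
\[
 |G(t)-I(t)|\le(1-\eps')e^{-\gamma Lt}.
\]
The first condition in \eqref{eq:finite-conditions} follows for large $L$.  If
$\gamma Lt\ge2$, then $|G(t)|\le3/4+e^{-2}<1$.  If $\gamma Lt\le2$, then
$e^{-\gamma Lt}\le1-\gamma Lt/3$, and so
\[
 |G(t)|\le1-(1-\eps')\gamma Lt/3+C_\nu t\le1
\]
for large $L$.  Hence $\mathcal U_{h,n}$ is dense.

By Baire's theorem, there is a mark $X$ whose law lies in all these sets.  Fix
$h$, and let $c_n$, $z_n$ and $G_n$ satisfy \eqref{eq:finite-conditions}.  For
$p\in\Kf$, the identity $|p|=1$ gives
\[
 \E e^{z_n(M_X(p)-c_n)}=\prod_{j:\,p_j>0}G_n(p_j)
 \longrightarrow\prod_{j:\,p_j>0}h(p_j).
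\]
The products are bounded in modulus by $\prod_j(1+p_j)\le e$.  Let $\mu$ be
carried by $\Kf$.  Let $\mu_k$ be its restriction to the partitions with
exactly $k$ positive masses, symmetrized to a measure on $(0,1]^k$.  By
dominated convergence, $T_X(\mu)$ determines
$\sum_{k\ge1}\int h^{\otimes k}\dd\mu_k$.  Replacing $h$ by $\theta h$, with
$\theta\in(0,1)$ rational, gives a power series in $\theta$, so each term is
determined separately.  Homogeneity and polarization then give
$\int h_1\otimes\cdots\otimes h_k\dd\mu_k$ for all
$h_1,\ldots,h_k\in\mathcal G$.  These integrals determine every $\mu_k$, and
hence $\mu$.
\end{proof}

\appendix
\section{A determining compound Poisson mark with all exponential moments}
\label{app:cp}

We prove Theorem~\ref{thm:cp}.  Let $\mathcal M$ be the set of nonnegative
measures $\Pi$ on $(0,\infty)$ for which all the norms
\[
 \|\Pi\|_R=\int e^{Rx}\,|\Pi|(\dd x),\qquad R\in\N,
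\]
are finite.  These norms make $\mathcal M$ completely metrizable.  Associate
with $\Pi$ the symmetric compound Poisson mark $X_\Pi$ given by
\[
 \E e^{zX_\Pi}=e^{\psi_\Pi(z)},\qquad
 \psi_\Pi(z)=\int(e^{zx}+e^{-zx}-2)\,\Pi(\dd x),\qquad z\in\mathbb C.
\]
It has all exponential moments.  Its marked sums have the transforms
\begin{equation}\label{eq:cp-kernel}
 k_z^\Pi(p)=\exp\Bigl\{\sum_j\psi_\Pi(zp_j)\Bigr\}
 =\exp\Bigl\{\sum_{n\ge1}\frac{2z^{2n}}{(2n)!}V_{2n}(p)
 \int x^{2n}\,\Pi(\dd x)\Bigr\}.
\end{equation}
As an element of $C(\K;\mathbb C)$, the function $k_z^\Pi$ is entire in $z$
and continuous in $\Pi$.  Let $\mathcal E_\Pi$ be the closed complex span of
$\{k_z^\Pi:z\in\mathbb C\}$.  If $T_{X_\Pi}\sigma=0$, the entire function
$\int k_z^\Pi\dd\sigma$ vanishes on the imaginary axis, so $\sigma$
annihilates $\mathcal E_\Pi$.  It is therefore enough to find $\Pi$ with
$\mathcal E_\Pi=C(\K;\mathbb C)$.

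For $h\in\mathcal G$, put $f_h(p)=\exp\{\sum_jh(p_j)\}$.  These functions are
continuous, separate points, include the constant one and are closed under
products.  Their span is thus dense.  The set
\begin{equation}\label{eq:cp-open}
 \{\Pi\in\mathcal M:\dist(f_h,\mathcal E_\Pi)<\delta\}
\end{equation}
is open.  By Baire's theorem, it remains to show that it is dense for every
$h\in\mathcal G$ and $\delta>0$.

Fix $\Pi\in\mathcal M$ and an integer $R\ge2$, and choose $\eta\in(0,1)$ with
$h=0$ on $[0,\eta]$.  By the identity theorem, a continuous linear functional
that annihilates $k_z^\Pi$ for all $z$ on the half-line
$\{R/\eta+iy:y>0\}$ also annihilates $k_0^\Pi=1$.  Hence there are distinct
points $z_1,\ldots,z_n$ on this half-line and complex numbers $c_l$ such that
\begin{equation}\label{eq:cp-one}
 \Bigl\|f_h\sum_{l=1}^nc_lk_{z_l}^\Pi-f_h\Bigr\|_\infty<\delta.
\end{equation}
The segments $[0,z_l]$ meet only at zero.  Define $H(tz_l)=h(t)$ for
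$0\le t\le1$.  This function vanishes where $\Re z\le R$.  For $\eps>0$, let
$\nu$ be given by Lemma~\ref{lem:laplace}.

If $t\ge\eta/2$, then $|\psi_\nu(tz_l)-h(t)|\le4\eps\le8\eps t/\eta$.  If
$t\le\eta/2$, then $h(t)=0$ and
\[
 |\psi_\nu(tz_l)|\le2t|z_l|\int xe^{Rx/2}\,\nu(\dd x)\le2|z_l|\eps t.
\]
Summing over the masses of $p$ gives, uniformly on $\K$,
\[
 \Bigl|\sum_j\psi_\nu(z_lp_j)-\sum_jh(p_j)\Bigr|\le(8/\eta+2|z_l|)\eps.
\]
By \eqref{eq:cp-kernel}, $k_{z_l}^{\Pi+\nu}\to f_hk_{z_l}^\Pi$ uniformly as
$\eps\downarrow0$.  In view of \eqref{eq:cp-one}, the measure $\Pi+\nu$
belongs to \eqref{eq:cp-open} for small $\eps$.  Since $\|\nu\|_R\le\eps$ and
$R$ was arbitrary, that set is dense.  This completes the proof of
Theorem~\ref{thm:cp}.

\end{document}
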